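# Yang-Mills and All Scale-Covariant Gauge Theories as Effective BV Theories from Chern-Simons

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Krotov and Losev attach a Chern-Simons-like theory to any system of quadrics, and found quadrics whose effective action is a two-dimensional model with a flat gauge field. We solve the inverse problem. For every scale-covariant system of gauge equations with adjoint matter, in any dimension, we give explicit quadrics whose effective BV theory contains this system as a closed sector. The remaining fields are partners that do not enter its equations. Conversely, the equations obtained from any quadrics are of this kind. In particular, pure Yang-Mills theory arises in every dimension $d\ge2$, and its action is the value of a Chern-Simons functional with a $\lambda^3\theta^5$ measure. We prove that partner fields cannot be avoided.

## 1 Introduction

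It is an attractive idea that different gauge theories come from one cubic action, their differences being stored in a piece of algebraic data. In the construction of Krotov and Losev [1], which extends Berkovits's description of ten-dimensional super Yang-Mills theory [2], the data is a system of quadrics. This paper determines which gauge theories can be stored in this way.

We work over $\mathbb C$. Take even variables $\lambda_\alpha$, odd variables $\theta_\alpha$ and quadrics $f(\lambda)$, and put
$$O=\mathbb C[\lambda,\theta]/(f),\qquad Q=\lambda_\alpha\frac{\partial}{\partial\theta_\alpha}.$$
Single out $d$ linearly independent quadrics $f^\mu$. As in section 6 of [1], the fields depend only on the corresponding $d$ coordinates. The fundamental action is
$$S^{Fund}=\int \mathrm{Tr}\,\big\langle\mathcal P,\ Q_B\mathcal A+\tfrac12[\mathcal A,\mathcal A]\big\rangle,\qquad Q_B=Q+\zeta^\mu\partial_\mu,\qquad \zeta^\mu=\tfrac12\,\theta_\alpha\frac{\partial f^\mu}{\partial\lambda_\alpha}.\tag{1}$$
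Here $\mathcal A$ is an odd field with values in $O\otimes\mathfrak g$, the field $\mathcal P$ takes values in the dual space, and $\mathrm{Tr}$ is a nondegenerate invariant form on the gauge algebra $\mathfrak g$. The coupling constant is set to one. The effective action lives on the cohomology $\mathcal H=H(O,Q)$.

In [1], "regular" quadrics give BF theory, and one "singular" system gives a two-dimensional model whose gauge field is not dynamical. The authors proposed a search for systems giving models in three and four dimensions.

Subsequent work has mostly gone from the quadrics to the theory. Movshev and Schwarz related the ten-dimensional case to Koszul duality [3], and Movshev treated supersymmetric theories in dimensions 3, 4 and 6 [4]. Supersymmetry of the effective theories was established in [5]. The description of $\mathcal H$ by Lie algebra cohomology was extended in [6, 7] and, for arbitrary quadrics, in [8].

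In the opposite direction, Elliott, Hahner and Saberi showed that every supermultiplet comes from a derived module over a given supersymmetry algebra [9]; see also [10]. That result concerns linear multiplets, and allows modules other than the ring itself. Interacting theories also have Chern-Simons-like or quadratic reformulations that do not use Berkovits's operator [11]. On the algebraic side, Blumer embedded finitely presented graded Lie algebras in quadratic ones [12], but an embedding does not determine an effective action. To our knowledge, the inverse problem for (1) has not been solved before.

Our starting point is the known encoding of gauge equations by a graded Lie superalgebra $\mathfrak y$ [3, 13]. We take as quadrics the coefficients of the Maurer-Cartan equation for a generic $\mathfrak y$-valued superfield. These quadrics have a $U(1)$ symmetry. The variables carry charges of both signs, but the cohomology turns out to carry no negative charge. This forces the neutral fields to form a closed theory.

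The new results are the following.

1. For every $\mathfrak y$ we give explicit quadrics (7), prove the absence of negative charge, and find all neutral cohomology with explicit representatives (Theorem 1).
2. The neutral part of the effective action is the BV action of the prescribed equations (Theorem 2). Together with a converse, this characterizes the equations that arise from quadrics.
3. The quadrics (13) give pure Yang-Mills theory in every dimension $d\geq 2$. The Yang-Mills action itself is obtained from a Chern-Simons functional without the field $\mathcal P$ (Theorem 3).

### 1.1 Organization of the paper

**2. Gauge Systems as BV Theories.** We define the class of equations and their BV actions. The material is standard.

**3. Quantum Calculations.** We rewrite the diagram expansion of [1] in terms of free Lie algebras. This gives the converse statement.

**4. Calculation of Cohomologies.** This is the central section. It contains the quadrics and Theorem 1.

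**5. Gauge Systems as Effective BV Theories.** We prove Theorem 2 and apply it to self-dual Yang-Mills theory.

**6. The Yang-Mills Model.** We treat the main example and prove two limitations valid for all quadrics.

**8. Appendix.** It follows the conclusion and proves two homological lemmas used in section 4.

## 2 Gauge Systems as BV Theories

**Definition.** A *gauge system* in $d$ dimensions consists of:

- letters $\nabla_1,\dots,\nabla_d$ of weight 2, and finitely many matter letters $\phi$ of integer weights $\ge2$, each letter having the parity of its weight;
- finitely many weight-homogeneous Lie polynomials $r_b$ in these letters, without linear terms.

Its equations are $r_b=0$, where $\nabla_\mu=\partial_\mu+A_\mu$ and the $\phi$ are $\mathfrak g$-valued fields. We discard any $r_b$ that follows from the others.

The weight is twice the mass dimension, so homogeneity means scale covariance. The class contains Yang-Mills theory with massless adjoint scalars (weight 2) and fermions (weight 3), with Yukawa and quartic couplings built from commutators. It also contains the self-duality, Bogomolny, Hitchin and Kapustin-Witten equations, and the $G_2$ and $Spin(7)$ instanton equations. No supersymmetry is assumed.

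Let $\mathfrak y=\bigoplus_{w\ge2}\mathfrak y_w$ be the Lie superalgebra generated by the letters with relations $r_b$. Choose a *minimal resolution* $M=(\mathrm{Lie}(Z),\delta)$ of $\mathfrak y$. This is a free Lie superalgebra on $Z=Z_0\oplus Z_1\oplus\cdots$, with a differential that preserves weight, lowers degree by one and maps generators to sums of brackets. Its homology is $\mathfrak y$, in degree zero.

The space $Z_0$ is spanned by the letters. The space $Z_1$ is spanned by elements $r_b^*$ with $\delta r^*_b=r_b$, and $Z_2$ records the Noether identities. In general $Z_{k-1}\cong H_k(\mathfrak y)$. The parity of a generator is its weight plus its degree.

For a generator $z$ of degree $k-1$ and weight $w$, put $h(z)=w-k$. Let $M^{(n)}$ be the subalgebra generated by the $z$ with $h(z)\le n$. The difference of weight and degree is additive under brackets and equals $h(z)+1\ge2$ on generators. Hence:

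(∗) A bracket whose weight exceeds its degree by at most $n+2$ lies in $M^{(n)}$.

In particular, $\delta$ preserves $M^{(n)}$.

Assign a $\mathfrak g$-valued field to every generator, with $\partial_\mu+A_\mu$ assigned to $\nabla_\mu$. Add a ghost $c$, and define an odd derivation by
$$sc=-\tfrac12[c,c],\qquad sz=\delta z-[c,z].$$
The Jacobi identity and $\delta^2=0$ give $s^2=0$. Denoting antifields by tildes, we obtain a solution of the classical master equation:
$$S^{(n)}_{\mathfrak y}=\int\mathrm{Tr}\Big(\tilde c\,sc+\sum_{h(z)\le n}\tilde z\,sz\Big).\tag{2}$$

For large $n$, the action (2) contains all letters and all equations. Its classical part, extracted as in section 6 of [1], is then $\int\mathrm{Tr}\sum_b\tilde r^*_b\,r_b$, so the equations are imposed by Lagrange multipliers. If $H_*(\mathfrak y)$ is finite-dimensional, then (2) contains the entire resolution for large $n$, and we write $S_{\mathfrak y}$. Otherwise there are infinitely many Noether and higher identities, and (2) includes those with $h\le n$.

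## 3 Quantum Calculations

In this section the quadrics are arbitrary. We write $k$ for the degree in $\lambda$, $h$ for the degree in $\theta$, and $w=k+h$ for the weight. The space $\mathcal H=\bigoplus\mathcal H^{k,w}$ is finite-dimensional.

A gauge is a choice of representatives $\iota:\mathcal H\to O$, a projection $p:O\to\mathcal H$ and a propagator $K$ satisfying
$$p\iota=1,\qquad 1-\iota p=QK+KQ,\qquad K^2=K\iota=pK=0 .$$
We take these maps to respect all gradings, with $K$ lowering $k$ and raising $h$ by one. We also require $\iota[\zeta^\mu]=\zeta^\mu$, as in [1].

Loop diagrams vanish because each propagator raises the degree in $\theta$ [1, section 5.2]. The effective action is therefore the finite sum of trees
$$S^{eff}=\int\mathrm{Tr}\,\langle\mathsf P,E(\mathsf A)\rangle,\qquad E(\mathsf A)=p\big(\zeta^\mu\partial_\mu\mathcal A+\tfrac12[\mathcal A,\mathcal A]\big),\tag{3}$$
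where $\mathsf A$ is $\mathcal H\otimes\mathfrak g$-valued and $\mathcal A$ is obtained by iterating
$$\mathcal A=\iota\mathsf A-K\big(\zeta^\mu\partial_\mu\mathcal A+\tfrac12[\mathcal A,\mathcal A]\big).\tag{4}$$

Adjoin the derivatives $\partial_\mu$ to the Lie algebra of $\mathfrak g$-valued functions. Put $\mathsf A'=[\zeta^\mu]\partial_\mu+\mathsf A$ and $\mathcal A'=\zeta^\mu\partial_\mu+\mathcal A$. Then (3) and (4) become
$$\mathcal A'=\iota\mathsf A'-\tfrac12K[\mathcal A',\mathcal A'],\qquad E=\tfrac12\,p[\mathcal A',\mathcal A'].\tag{5}$$
The ghost $c$ is the coefficient of $1\in\mathcal H$. Since $K\iota=K^2=0$, it enters $E$ only through $\frac12[c,c]$ and commutators with the other components of $\mathsf A'$. The rest of $E$ consists of universal Lie polynomials in those components.

Formula (5) makes sense for any differential supercommutative algebra $B$ that is graded by $(k,w)$, finite-dimensional in each weight, and equal to $\mathbb C$ in weight zero. We assume that its cohomology of positive weight has $k\ge1$. The Lie polynomials in $-E$ define a derivation $\delta$ of the free Lie superalgebra on the duals of the spaces $H^{k,w}(B)$, $w>0$, placed in degree $k-1$. Call the result $M(B)$.

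We use two standard facts from Quillen's theory and homotopy transfer [14, 15].

**(F1)** One has $\delta^2=0$. The differential has no linear part, and its quadratic part is dual to the product on $H(B)$. A morphism $B\to B'$ induces a morphism of differential Lie algebras $M(B')\to M(B)$, whose linear part is dual to $H(B)\to H(B')$.

**(F2)** If $B=C(\mathfrak y)$ is the Chevalley-Eilenberg cochain algebra, then $M(B)$ is a minimal resolution of $\mathfrak y$. Any two minimal resolutions are isomorphic over $\mathfrak y$.

After signs are absorbed into the antifields, $S^{eff}$ is thus the action (2), written for all generators of $M(O)$.

The generators of degree zero are dual to $\mathcal H^{1,w}$ with $w\ge2$, and have the parity of $w$. Their equations are the homogeneous Lie polynomials $\delta z$, with $z$ of degree one. This proves the converse announced in the introduction.

**Proposition 1.** *For any quadrics, the fields of $\lambda$-degree one and their equations form a gauge system.*

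## 4 Calculation of Cohomologies

### 4.1 Procedure

Fix a gauge system and an integer $n\ge1$. Choose a homogeneous basis $e_\alpha$ of $\mathfrak y$ that contains the $\nabla_\mu$, and let $w_\alpha$ be the weights. The pairs $(\lambda,\theta)$ are of two kinds:

- $(u^i,\eta^i)$, for $i=1,\dots,n$;
- $(a^\alpha_I,\vartheta^\alpha_I)$, for every $\alpha$ and every subset $I\subset\{1,\dots,n\}$ with $|I|=w_\alpha-1$.

Collect the variables $a^\alpha_I$ into an odd $\mathfrak y$-valued superfield
$$a=\sum_\alpha a^\alpha e_\alpha,\qquad a^\alpha=\sum_I\eta^Ia^\alpha_I .\tag{6}$$
**The quadrics are the coefficients of all $\eta^Je_\alpha$ in**
$$u^i\frac{\partial a}{\partial\eta^i}+\frac12[a,a].\tag{7}$$
Only $|J|=w_\alpha-2$ occurs. Variables therefore require $w_\alpha\le n+1$, and quadrics require $w_\alpha\le n+2$, so both are finite in number.

The space-time quadrics are the coefficients of $\nabla_\mu$:
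$$f^\mu=u^ia^\mu_i .$$
The system (7) is covariant under all weight-preserving automorphisms of $\mathfrak y$. In particular, it inherits any Lorentz symmetry of the equations.

Define the *charge* by
$$q(u^i)=q(\eta^i)=-1,\qquad q(a^\alpha_I)=q(\vartheta^\alpha_I)=|I|.$$
The quadrics are homogeneous, $Q$ preserves charge, and $\zeta^\mu$ is neutral. We write $O_q$ and $\mathcal H_q$ for the parts of charge $q$.

The algebra $C(\mathfrak y)$ is freely generated by elements $\xi^\alpha$ with $k=1$ and $h=w_\alpha-1$, of parity $h$. Its differential is defined by $d_C\xi+\frac12[\xi,\xi]=0$, where $\xi=\sum\xi^\alpha e_\alpha$.

**Theorem 1.** *The substitution $j(\xi^\alpha)=a^\alpha$ is a morphism of differential algebras $C(\mathfrak y)\to O_0$, preserving $k$ and $h$. Moreover:*

1. *$\mathcal H_q=0$ for $q<0$;*
2. *$\mathcal H_0$ vanishes in degrees $h>n$, and $j$ induces an isomorphism $H^*(\mathfrak y)\to\mathcal H_0$ in degrees $h\le n$.*

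Thus every neutral class is represented by a Lie algebra cocycle evaluated on the superfield (6).

### 4.2 Proof of the theorem

Let $R$ be the quotient of $\mathbb C[u,a^\alpha_I]$ by the quadrics. For a complex $F$ of $\mathbb C[u]$-modules, let $\mathrm{Kos}(F)=\Lambda[\eta]\otimes F$, with $u^i\partial/\partial\eta^i$ added to the differential and $h(\eta^i)=1$. Then $\mathrm{Kos}(R)$ is the subalgebra of $O$ consisting of elements independent of $\vartheta$.

We first compute with a free model of $R$, then pass to $R$, and finally restore $\vartheta$.

#### 4.2.1 Closedness

The superfield $a$ does not contain $\vartheta$, so $Qa=u^i\partial a/\partial\eta^i$. By (7), $Qa+\frac12[a,a]=0$ in $O\otimes\mathfrak y$. This says that $j$ commutes with the differentials. Its image is neutral and lies in $\mathrm{Kos}(R)$.

#### 4.2.2 A free model

We use a derived Maurer-Cartan locus, in the sense reviewed in [16]. Introduce generators $x^\alpha_I$ for all $|I|\le w_\alpha-1$, with
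$$h(x^\alpha_I)=w_\alpha-1-|I|,\qquad q(x^\alpha_I)=|I|,$$
and with parity $h$. Let $\widetilde R$ be the free supercommutative $\mathbb C[u]$-algebra on these generators, and put $X=\sum\eta^Ix^\alpha_Ie_\alpha$.

Define an odd $\mathbb C[u]$-linear derivation $D$ of $\widetilde R$ by
$$DX+u^i\frac{\partial X}{\partial\eta^i}+\frac12[X,X]=0 .\tag{8}$$
The coefficient of $\eta^Ie_\alpha$ in the last two terms has degree $h=w_\alpha-2-|I|$. It therefore vanishes when $|I|\ge w_\alpha-1$. So (8) is consistent in all components, and $D$ lowers $h$ by one and preserves charge.

The operator $u^i\partial/\partial\eta^i$ squares to zero and anticommutes with $D$. Applying their sum to (8) and using the Jacobi identity gives $D^2=0$.

The generators with $h=0$ are the variables $a^\alpha_I$. The images under $D$ of the generators with $h=1$ are, up to sign, the quadrics (7). Hence
$$H_0(\widetilde R)=R .$$

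Give $x^\alpha_I$ the *level* $w_\alpha$, and give $u$ and $\eta$ level zero. The differential preserves level. Each level of $\widetilde R$ is a bounded complex of finitely generated free $\mathbb C[u]$-modules, whose generators have non-negative charge.

Because these modules are free, setting $u=\eta=0$ is a quasi-isomorphism
$$\rho:\mathrm{Kos}(\widetilde R)\to\widetilde R/(u).$$
The target has no negative charge. Its neutral part is generated by the $x^\alpha_\emptyset$ and, by (8), is exactly $C(\mathfrak y)$.

Equation (8) also says that $\xi\mapsto X$ defines a morphism $\tilde j:C(\mathfrak y)\to\mathrm{Kos}(\widetilde R)_0$. The composite $\rho\tilde j$ is the identity of $C(\mathfrak y)$. So $\tilde j$ is a quasi-isomorphism onto the neutral part. Its composite with $\mathrm{Kos}(\widetilde R)\to\mathrm{Kos}(R)$ is $j$.

#### 4.2.3 Passage to the quadrics

In general $\widetilde R$ is not a resolution of $R$. The following two lemmas show that its extra homology is harmless. They are proved in the appendix.

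**Lemma A.** *For $h>0$, the space $H_h(\widetilde R)$ is finite-dimensional in each level.*

**Lemma B.** *Let $F$ be a bounded complex of finitely generated free $\mathbb C[u^1,\dots,u^n]$-modules in degrees $h\ge0$, graded by charge, with generators of non-negative charge. Suppose that $H_h(F)$ is finite-dimensional for $h>0$. Then $\mathrm{Kos}(H_0(F))$ has no homology of negative charge, and $\mathrm{Kos}(F)\to\mathrm{Kos}(H_0(F))$ is an isomorphism on neutral homology in degrees $h\le n$.*

Apply Lemma B to each level of $\widetilde R$. The complex $\mathrm{Kos}(R)$ is zero in degrees $h>n$, since there are only $n$ variables $\eta$. Together with section 4.2.2, this proves both assertions of the theorem with $\mathrm{Kos}(R)$ in place of $O$.

#### 4.2.4 Completeness

Filter $O$ by the degree in $\vartheta$. The filtration is finite, and its quotients are the complexes $\mathrm{Kos}(R)\otimes\Lambda^m[\vartheta]$.

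Every $\vartheta$ has charge at least one, and the homology of $\mathrm{Kos}(R)$ has non-negative charge. So the quotients with $m\ge1$ have homology only in positive charge. The inclusion $\mathrm{Kos}(R)\subset O$ is therefore a quasi-isomorphism in charges $q\le0$. This proves Theorem 1. ∎

## 5 Gauge Systems as Effective BV Theories

### 5.1 Calculation of the effective action

Write $\mathsf A_q$ for the component of $\mathsf A$ in $\mathcal H_q$, and $\mathsf P_q$ for its antifield. We call the fields with $q>0$ *partners*.

**Theorem 2.** *Take any gauge system in any dimension, any $n\ge1$, and the quadrics (7). After an invertible local polynomial change of the neutral fields, and the dual change of their antifields,*
$$S^{eff}=S^{(n)}_{\mathfrak y}(\mathsf A_0,\mathsf P_0)+\sum_{q\ge1}\int\mathrm{Tr}\,\big\langle\mathsf P_q,\ L_q\mathsf A_q+W_q\big\rangle .\tag{9}$$
*Here $L_q$ is a linear differential operator with coefficients depending on $\mathsf A_0$. The term $W_q$ depends only on $\mathsf A_0,\dots,\mathsf A_{q-1}$, and vanishes when the partners vanish.*

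**Proof.** All operations in (3) and (4) preserve charge, and by Theorem 1 every input has $q\ge0$. A tree with neutral output therefore has only neutral inputs. A tree with output of charge $q>0$ either has one input of charge $q$ and all others neutral, or has at least two charged inputs, each of charge less than $q$. This gives the form of the sum in (9). It also shows that the neutral term is the action associated with $M(O_0)$.

By (F1) and (F2), the map $j$ induces a morphism
$$\psi:M(O_0)\to M(C(\mathfrak y))\cong M .$$
By Theorem 1, its linear part maps the generators of $M(O_0)$ isomorphically onto the span of the generators with $h\le n$. By (∗), the image of $\psi$ lies in $M^{(n)}$. A morphism of positively weighted free Lie algebras with invertible linear part is invertible, by induction on the weight. Hence
$$\psi:M(O_0)\xrightarrow{\ \cong\ }M^{(n)} .\tag{10}$$

It remains to match the space-time derivatives. We have
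$$\zeta^\mu=\tfrac12\big(\eta^ia^\mu_i+u^i\vartheta^\mu_i\big)=j(\xi^\mu)+\tfrac12\,Q\big(\eta^i\vartheta^\mu_i\big).\tag{11}$$
So $[\zeta^\mu]$ corresponds to the class dual to $\nabla_\mu$. There are no brackets of weight 2, and thus (10) identifies the covariant derivatives on the two sides.

Every other generator is sent to a combination of generators other than the $\nabla_\mu$, plus brackets. Evaluated on fields, this is a $\mathfrak g$-valued differential polynomial. The same holds for $\psi^{-1}$. We obtain an invertible local change of fields that commutes with $\delta$ and with $[c,\cdot\,]$, and hence with $s$. Its cotangent lift identifies the neutral term with (2). ∎

For large $n$, the neutral fields of $\lambda$-degree one therefore obey exactly the equations $r_b=0$, **whatever the values of the partners**. Every solution of these equations extends to the full theory by setting the partners and all $\mathsf P$ to zero. Proposition 1 shows that no larger class of equations can be obtained.

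### 5.2 An illustrative example

Take $d=4$, put $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$, and impose the equations $F^+_{\mu\nu}=0$. The cohomology of $\mathfrak y$ has dimensions $1,4,3$ in weights $0,2,4$ [13, Theorem 2]. These classes have $h=0,1,2$, so $n=2$ suffices.

The space $\mathfrak y_4$ is spanned by the anti-self-dual components $F^-_{\mu\nu}$. Thus (7) consists of seven quadrics in ten variables:
$$u^1a^\mu_1+u^2a^\mu_2,\qquad \big(a^\mu_1a^\nu_2-a^\mu_2a^\nu_1\big)^- .\tag{12}$$
By Theorem 2, the neutral effective action is the BV action of $\int\mathrm{Tr}\,B^+_{\mu\nu}F^+_{\mu\nu}$. This is the Chalmers-Siegel action of self-dual Yang-Mills theory [17].

## 6 The Yang-Mills Model

### 6.1 Quadrics and cohomologies

Let $d\ge2$ and take the equations $[\nabla_\mu,F_{\mu\nu}]=0$, with repeated indices summed. By [13, Theorem 1], $H^*(\mathfrak y)$ has dimensions $1,d,d,1$, in degrees $k=0,1,2,3$ and weights $0,2,6,8$.

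The minimal resolution therefore has generators $\nabla_\mu$, $A^*_\nu$ and $c^*$, with
$$\delta A^*_\nu=[\nabla_\mu,F_{\mu\nu}],\qquad \delta c^*=[\nabla_\nu,A^*_\nu].$$
The largest value of $h$ is $8-3=5$, so we take $n=5$ in every dimension.

The superfield (6) is
$$a=a^\mu\nabla_\mu+\tfrac12b^{\mu\nu}F_{\mu\nu}+\gamma .$$
Here $a^\mu$, $b^{\mu\nu}=-b^{\nu\mu}$ and $\gamma$ have degrees 1, 3 and 5 in $\eta$. The last takes values in $\mathfrak y_6$, which has dimension $(d^3-4d)/3$. The quadrics are the coefficients of
$$u^i\frac{\partial a^\mu}{\partial\eta^i},\qquad u^i\frac{\partial b^{\mu\nu}}{\partial\eta^i}+a^\mu a^\nu,\qquad u^i\frac{\partial\gamma}{\partial\eta^i}+\tfrac12\,a^\rho b^{\mu\nu}[\nabla_\rho,F_{\mu\nu}].\tag{13}$$
For $d=3$ there are 58 quadrics in 55 variables. For $d=4$ there are 144 quadrics in 101 variables.

The neutral cohomology is as follows, up to the normalization of the polarizations.

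| Polarization | Type | Field | Antifield |
|---|---|---|---|
| $1$ | $1$ | $c$ | $\tilde c$ |
| $a^\mu$ | $\lambda\theta$ | $A_\mu$ | $\tilde A_\mu$ |
| $a^\mu b^{\mu\nu}$ | $\lambda^2\theta^4$ | $A^*_\nu$ | $\tilde A^*_\nu$ |
| $a^\mu a^\nu b^{\mu\nu}$ | $\lambda^3\theta^5$ | $c^*$ | $\tilde c^*$ |

To check the table, note that the last two entries are closed because $Qb^{\mu\nu}=-a^\mu a^\nu$ and $\sum_\mu a^\mu a^\mu=0$. The corresponding cocycles of $\mathfrak y$ pair nondegenerately with the cycles $\nabla_\mu\wedge F_{\mu\nu}$ and $\nabla_\mu\wedge\nabla_\nu\wedge F_{\mu\nu}$. Theorem 1 then shows that the list is a basis.

### 6.2 The effective action

No bracket in $M$ has both the degree and the weight of a generator. So the change of fields in Theorem 2 is just a choice of basis in $\mathcal H_0$. The neutral effective action is
$$\begin{aligned}S_{\mathfrak y}=\int\mathrm{Tr}\Big(&\tilde A^*_\nu\big([\nabla_\mu,F_{\mu\nu}]-[c,A^*_\nu]\big)+\tilde A_\mu[\nabla_\mu,c]\\&+\tilde c^*\big([\nabla_\nu,A^*_\nu]-[c,c^*]\big)-\tfrac12\,\tilde c\,[c,c]\Big).\end{aligned}\tag{14}$$
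The gauge field obeys the Yang-Mills equation and is not constrained to be flat. On $(c,A,A^*,c^*)$, the action generates the BV differential of Yang-Mills theory.

The fields in (14) are doubled, as they are in every theory derived from (1). We now obtain the undoubled action as well.

Let $e^\nu$ be the representative in $O$ that multiplies $A^*_\nu$. Define a measure $\langle\,\cdot\,\rangle_0:O\to\mathbb C$ by applying $p$ and taking the coefficient of the neutral class of type $\lambda^3\theta^5$. It vanishes on $Q$-exact elements.

By (F1) and the formula for $\delta c^*$, the pairing $\langle\zeta^\mu e^\nu\rangle_0$ is a nonzero multiple of $\delta^{\mu\nu}$. For a field of $\lambda$-degree one, the neutral part of $\iota E$ is $\pm e^\nu[\nabla_\mu,F_{\mu\nu}]$. We normalize the measure so that
$$\langle\zeta^\nu\,\iota E\rangle_0=[\nabla_\mu,F_{\mu\nu}].$$

**Theorem 3.** *Let $\mathsf A$ be any compactly supported field of $\lambda$-degree one, with arbitrary partners, and let $\mathcal A$ be the superfield (4). Then*
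$$\int\mathrm{Tr}\,\Big\langle\tfrac12\mathcal A\,Q_B\mathcal A+\tfrac16\mathcal A\,[\mathcal A,\mathcal A]\Big\rangle_0=-\frac14\int\mathrm{Tr}\,F_{\mu\nu}F_{\mu\nu}.\tag{15}$$

**Proof.** All components of $\mathcal A$ have non-negative charge, and the measure is neutral. So only the neutral component contributes, and it depends on $A_\mu$ alone. We may set the partners to zero.

Put $\mathcal F=Q_B\mathcal A+\frac12[\mathcal A,\mathcal A]$. Under a variation, denoted by a dot, the left side of (15) changes by $\int\mathrm{Tr}\,\langle\dot{\mathcal A}\,\mathcal F\rangle_0$.

Write $\mathcal N=\mathcal F-Q\mathcal A$. Equation (4) gives $Q\mathcal A=-QK\mathcal N$, so
$$\mathcal F=(1-QK)\mathcal N=\iota E+KQ\mathcal F.$$
The Bianchi identity $Q_B\mathcal F+[\mathcal A,\mathcal F]=0$ turns this into
$$\mathcal F=\iota E-K\big(\zeta^\mu\partial_\mu\mathcal F+[\mathcal A,\mathcal F]\big).$$

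Count weights in $O$. The propagator preserves weight, while $\zeta^\mu$ and $\mathcal A$ have weight at least 2. Hence $\mathcal F$ equals $\iota E$, of weight 6, plus terms of higher weight. Likewise $\dot{\mathcal A}$ equals $\zeta^\nu\dot A_\nu$ plus terms of weight greater than 2.

The measure selects weight 8, so the variation is exactly
$$\int\mathrm{Tr}\,\dot A_\nu[\nabla_\mu,F_{\mu\nu}].$$
This is also the variation of the right side of (15). Both sides vanish at $A=0$. ∎

### 6.3 Two limitations

Our theories contain partners, and the pairing defined by $\langle\,\cdot\,\rangle_0$ vanishes on them. The next proposition shows that no choice of quadrics removes the first feature, and that for $d>10$ no choice removes the degeneracy.

**Proposition 2.** *Consider any system of quadrics.*

1. *If $\mathcal H^{1,3}=0$, then $F_{\mu\nu}=0$ is among the effective equations. A non-flat gauge field is therefore always accompanied by fermions of weight 3.*
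2. *If a measure of type $\lambda^3\theta^5$ defines a nondegenerate pairing on $\mathcal H$, then the quadrics span a space of dimension 10. In particular, $d\le10$.*

**Proof.** Let $f^A$ be a basis of the quadrics, and define $\zeta^A$ as in (1). By [1, section 4], $\mathcal H^{1,3}$ is the space of relations among the $f^A$ with linear coefficients. The space $\mathcal H^{2,4}$ consists of relations with quadratic coefficients, modulo those generated by the linear ones. Up to a nonzero factor, the product $\zeta^A\zeta^B$ represents the trivial relation between $f^A$ and $f^B$ [1, section 5.4].

These trivial relations are linearly independent. If $\mathcal H^{1,3}=0$, the product $\Lambda^2\mathcal H^{1,2}\to\mathcal H^{2,4}$ is therefore injective. By (F1), every bracket of two letters of weight 2 is then of the form $\delta z$. This proves the first assertion.

In the second case, $\mathcal H$ is a Poincaré duality algebra with top class of degree $h=5$ and weight 8. By the theorem of Avramov and Golod [18], a ring whose Koszul homology satisfies Poincaré duality is Gorenstein. So $\mathbb C[\lambda]/(f)$ is Gorenstein of codimension 5, with its last syzygy in degree 8.

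Its Artinian reduction has five variables and a symmetric Hilbert function ending in degree $8-5=3$. This function must be $1,5,5,1$. The number of independent quadrics is $15-5=10$. ∎

## 7 Conclusion

The gauge equations produced by the fundamental action (1) are scale-covariant Lie-polynomial equations, and every such system occurs as a closed sector. Higher-dimensional models thus need not be found by searching the space of quadrics: formula (7) produces them from their equations. For Yang-Mills theory, five auxiliary pairs $(u,\eta)$ suffice in every dimension.

Some questions remain. We have determined the form of the partner equations, but not the complete partner spectrum. We make no claim that (7) uses the fewest possible variables. Finally, Theorem 3 evaluates the Chern-Simons functional on the tree-level superfield. Since its pairing is degenerate, we do not assert that this functional defines a BV theory on all of $O$.

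## 8 Appendix. The Extra Homology of the Free Model

We show that the higher homology of $\widetilde R$ is supported at $u=0$, and that this forces its charge to be at least $n$. The second argument is a graded variant of the acyclicity lemma of Peskine and Szpiro, and is close to standard regularity estimates [19].

**Proof of Lemma A.** Fix a level. The homology is a finitely generated $\mathbb C[u]$-module. It is therefore enough to show that it vanishes for $h>0$ after any one $u^i$ is inverted.

Write $D=D_1+D_2$, corresponding to the last two terms of (8). The part $D_1$ preserves the number of factors $x$, and $D_2$ raises it by one. This number is bounded in a fixed level. By the spectral sequence of the resulting finite filtration, it suffices to prove the vanishing for $D_1$.

For fixed $\alpha$, the $x^\alpha_I$ span the exterior algebra on $n$ generators over $\mathbb C[u]$, truncated above degree $w_\alpha-1$. Up to sign, $D_1$ is exterior multiplication by the vector $u$. Once $u^i$ is invertible, we may change basis so that $u$ is the first basis vector.

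The generators then form pairs
$$D_1x^\alpha_J=\pm x^\alpha_{\{1\}\cup J},\qquad 1\notin J,\quad|J|\le w_\alpha-2 .$$
The only unpaired generators have $1\notin J$ and $|J|=w_\alpha-1$, and hence $h=0$. In characteristic zero, the free supercommutative algebra on such pairs has only the constants as homology. So all homology lies in degree zero. ∎

**Proof of Lemma B.** Let $T$ be the kernel of $F\to H_0(F)$. Its homology is finite-dimensional and lies in degrees $h\ge1$. There is an exact sequence
$$0\to\mathrm{Kos}(T)\to\mathrm{Kos}(F)\to\mathrm{Kos}(H_0(F))\to0 .\tag{16}$$
The middle term is quasi-isomorphic to $F/(u)F$, so it has no homology of negative charge. The last term is zero in degrees $h>n$.

If $T$ is acyclic, we are done. Otherwise let $q_0$ be the least charge occurring in $H(T)$.

*Step 1: $q_0\ge n$.* Filter the part of $\mathrm{Kos}(T)$ of charge $q$ by the degree in $\eta$. The quotients are
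$$\Lambda^m[\eta]\otimes T_{q+m},\qquad 0\le m\le n,\tag{17}$$
where the subscript on $T$ denotes charge.

For $q=q_0-n$, all of these are acyclic except the one with $m=n$. So $\mathrm{Kos}(T)$ has nonzero homology of charge $q_0-n$, lying in degrees $h\ge n+1$. In those degrees, the long exact sequence of (16) embeds it in the homology of $\mathrm{Kos}(F)$. Hence $q_0-n\ge0$.

*Step 2: negative charge.* For $q<0$, we have $q+m<n\le q_0$, so all the complexes (17) are acyclic. Thus $\mathrm{Kos}(T)$ has no homology of negative charge. By (16), neither does $\mathrm{Kos}(H_0(F))$.

*Step 3: zero charge.* For $q=0$, only $m=n$ can contribute in (17). The neutral homology of $\mathrm{Kos}(T)$ therefore lies in degrees $h\ge n+1$. By (16), the map $\mathrm{Kos}(F)\to\mathrm{Kos}(H_0(F))$ is an isomorphism on neutral homology for $h\le n$. ∎
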